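# Monomial Symmetric Polynomials Are Hard in Any Number of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a partition $\lambda$ with at most $v$ parts, the monomial symmetric polynomial $m_\lambda(x_1,\dots,x_v)$ is the sum of the distinct monomials whose nonzero exponents are the parts of $\lambda$. Bläser, Curticapean, Dutta and Jindal proved that such polynomials are $\mathsf{VNP}$-complete if $\lambda$ has polynomially many distinct parts and $v$ is at least the degree. We remove the condition on $v$. In particular, the Vandermonde permanent is $\mathsf{VNP}$-complete, which answers one of their questions. We also answer their question on parameterized complexity: unless $\mathsf{VFPT}=\mathsf{VW}[1]$, the polynomials $m_\lambda$ are not fixed-parameter tractable in the number of distinct parts.

Our main reduction writes the perfect matching polynomial as a linear combination of polynomially many affine projections of $m_\lambda$. It uses power sums that are periodic modulo a small prime, and these can be prescribed with few variables.

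## 1 Introduction.

The ring of symmetric polynomials has several classical bases, and their computational costs differ widely. Elementary symmetric polynomials and power sums are easy to evaluate, while the basis of orbit sums contains polynomials as hard as the permanent. We ask which orbit sums are hard.

We work over $\mathbb C$ and write $L(f)$ for the least size of an arithmetic circuit for $f$. A *$p$-family* is a sequence of polynomials with polynomially bounded degrees and numbers of variables. For the classes $\mathsf{VP}$ and $\mathsf{VNP}$, and for $c$-reductions (polynomial-size oracle circuits), see [Bür00].

**Monomial symmetric polynomials.** Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition and let $v\ge\ell$. Then $m_\lambda(x_1,\dots,x_v)$ is the sum of the distinct monomials in the $S_v$-orbit of $x_1^{\lambda_1}\cdots x_\ell^{\lambda_\ell}$. Throughout, $d$ denotes its degree and $t$ the number of distinct parts of $\lambda$. An example with $v=t=n$ is the *Vandermonde permanent*
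$$\operatorname{Per}\big((x_i^j)_{i,j\in[n]}\big)=m_{(n,n-1,\dots,1)}(x_1,\dots,x_n).$$

### 1.1 Complexity of Symmetric Polynomials.

**Lower bounds.** Nisan and Wigderson [NW96] proved lower bounds for elementary symmetric polynomials against homogeneous depth-three circuits. For general circuits, Bläser and Jindal [BJ19] showed that a circuit for a symmetric polynomial yields a circuit for its expression in the elementary symmetric polynomials. This gives $\mathsf{VNP}$-complete symmetric families. Chaugule et al. [CKL+23] obtained an analogue for formulas and applied it to Schur polynomials.

**Known results for monomial symmetric polynomials.** Curticapean, Limaye and Srinivasan [CLS22] constructed one $\mathsf{VNP}$-complete family of polynomials $m_\lambda$, using Sidon sets of exponents. The closest work to ours is by Bläser, Curticapean, Dutta and Jindal [BCDJ26]. They proved $\mathsf{VNP}$-completeness of every $p$-family with $t\ge n^\epsilon$ **and** $v\ge d$.

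Both proofs expand $m_\lambda$ in the power sums $p_1,\dots,p_d$ and treat these as free variables, which requires $v\ge d$. The Vandermonde permanent has $d=\binom{v+1}2$ and is not covered. The authors of [BCDJ26] ask whether the restriction can be removed, and whether $m_\lambda$ is fixed-parameter tractable in $t$.

### 1.2 Our Results.

Our main theorem has no hypothesis on the number of variables.

**Theorem 1.1.** *Let $(f_n)$ be a $p$-family of monomial symmetric polynomials. Suppose that, for some $\epsilon>0$ and all large $n$, the partition of $f_n$ has at least $n^\epsilon$ distinct parts. Then $(f_n)$ is $\mathsf{VNP}$-complete under $c$-reductions.*

It follows from a statement about individual polynomials. Let $\operatorname{PerfMatch}_s$ be the perfect matching polynomial of $K_s$, with one variable for each edge.

**Theorem 1.2.** *There is an absolute constant $C_0$ with the following property. If $s\ge2$ is even and $t\ge C_0\,s^{11}\log^3(2d)$, then for every $v\ge\ell$ the polynomial $\operatorname{PerfMatch}_s$ is a linear combination of $O(v^3d^4)$ affine projections of $m_\lambda(x_1,\dots,x_v)$.*

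This reduction adds only two layers to a circuit. The permanent has no constant-depth circuits of polynomial size [LST21], so we obtain the following.

**Corollary 1.3.** *The Vandermonde permanent is $\mathsf{VNP}$-complete under $c$-reductions. Unconditionally, no family as in Theorem 1.1 has constant-depth circuits of polynomial size.*

A recent preprint [Cla26] announces $\mathsf{VP}\ne\mathsf{VNP}$. We have not checked it and do not use it. Granting it, none of these families has polynomial-size circuits.

We next turn to slowly growing $t$. Consider the hypothesis

> **(H)** There is $\delta>0$ such that $L(\operatorname{Per}_s)\ge 2^{s^\delta}$ for all large $s$.

It is far weaker than a bound of $2^{\Omega(s)}$, and it is consistent with Curticapean's $(2-\varepsilon)^s$ algorithm [Cur26]. Under (H), both completeness and quasi-polynomial size have exact criteria.

**Corollary 1.4.** *Assume (H). Let $(f_n)$ be any $p$-family of monomial symmetric polynomials, and let $f_n$ have $t_n$ distinct parts.*

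1. *The family is $\mathsf{VNP}$-complete under $c$-reductions if and only if $\max_{j\le n}t_j\ge n^\epsilon$ for some $\epsilon>0$ and all large $n$.*
2. *The family has circuits of quasi-polynomial size if and only if $t_n\le(\log n)^{O(1)}$.*

Families with bounded $t$ lie in $\mathsf{VP}$. This criterion cannot be relaxed, unless the parameterized Valiant classes of Bläser and Engels [BE19] collapse.

**Theorem 1.5.** *Assume $\mathsf{VFPT}\ne\mathsf{VW}[1]$. Then no bound $L(m_\lambda)\le f(t)\,(vd)^{O(1)}$ with computable $f$ holds for all $\lambda$ and $v$. Moreover, for every computable, nondecreasing and unbounded $g\ge1$, some $p$-family of monomial symmetric polynomials with at most $g(n)$ distinct parts lies outside $\mathsf{VP}$.*

Our results have two limitations. First, when $v\ge d$, the reduction in [BCDJ26] yields matchings on $\Omega(\sqrt t)$ vertices, which is more than Theorem 1.2 gives. Second, we do not characterize membership in $\mathsf{VP}$ when $t$ is unbounded but at most polylogarithmic. No threshold on $t$ can do so: Theorem 1.5 gives hard families with very slowly growing $t$, while the partitions $(\lfloor\log n\rfloor,\dots,2,1)$ are easy by Lemma 2.1.

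### 1.3 Proof Ideas.

We view $m_\lambda$ as the permanent of the matrix $(x_i^{\lambda_c})$, with one column for each exponent. When $v\ge d$, many columns have exponent $0$, and they leave room to prescribe the power sums. In general there may be no such columns. We replace them by columns whose exponents are congruent to each other modulo a small prime $q$. The reduction has four steps.

1. We choose a light *window* of consecutive exponents and a heavy residue class modulo $q$, which we call the *reservoir*.
2. We delete all other columns, by adding rows that vanish on the reservoir and taking a leading coefficient.
3. We substitute perturbed $q$-th roots of unity. To order $K$ in the perturbation $\varepsilon$, this gives $p_j=A(j)+\varepsilon jT(j)$, where $T$ is any $q$-periodic function we like. It needs only $qK$ variables, however large the degree is. The whole effect of the reservoir is then a linear functional $\Phi$ on univariate polynomials.
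4. We replace $\Phi$ by evaluation at one point. A top-degree coefficient then counts matchings among the columns of the window.

Several ingredients come from earlier work. Encoding edges by sums in a Sidon set is from [CLS22]. The degree count that leaves only singletons and pairs is adapted from [BCDJ26]. So is the use of roots of matching polynomials to handle repeated parts. Perturbed roots of unity appear in [BJ19], and the replacement of $\Phi$ is a form of Sylvester's apolarity argument. The new ingredients are the reservoir, its isolation and its elimination.

### 1.4 Organization of the Paper.

Section 2 fixes notation and tools. Section 3 reduces perfect matchings to a blown-up monomer–dimer polynomial, and Section 4 reduces that polynomial to $m_\lambda$. Section 5 treats slowly growing $t$, and Section 6 lists open problems. Two short proofs are in Appendix A.

## 2 Preliminaries.

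### 2.1 Notation for Partitions.

Pad $\lambda$ with zeros to length $v$. We call the elements of $C=[v]$ *columns*, and $\lambda_c$ the *exponent* of column $c$. For $B\subseteq C$, let $\Pi(B)$ be the set of set partitions of $B$, and put
$$\lambda(B)=\sum_{c\in B}\lambda_c,\qquad P_B=\operatorname{Per}\big(x_i^{\lambda_c}\big)_{i\in[|B|],\,c\in B}.$$
Thus $P_C$ is a positive integer multiple of $m_\lambda$. For nonempty $B$, put $\mu(B)=(-1)^{|B|-1}(|B|-1)!$. Logarithms of numbers are to base 2.

The following upper bound is folklore; see Appendix A.

**Lemma 2.1.** *If the distinct parts of $\lambda$ have multiplicities $w_1,\dots,w_t$, then $L(m_\lambda)=O\big(vd\prod_h(w_h+1)\big)\le O\big(vd\,(v+1)^t\big)$.*

### 2.2 Reductions.

An *affine projection* of $g$ is obtained by substituting affine forms for its variables. We write $f\preceq_M g$ if $f$ is a linear combination of at most $M$ affine projections of $g$. These relations compose, and the bounds multiply.

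We use interpolation in the following form. Let $F$ be a Laurent polynomial in auxiliary variables $\tau_1,\dots,\tau_a$, where the exponents of $\tau_i$ lie among $M_i$ consecutive integers. Suppose that $F\preceq_M g$ whenever the $\tau_i$ are set to nonzero constants. Then every linear combination $f$ of the coefficients of $F$ satisfies $f\preceq_{MM_1\cdots M_a}g$.

The permanent is $\mathsf{VNP}$-complete [Val79], and $\operatorname{Per}_{s/2}$ is a projection of $\operatorname{PerfMatch}_s$.

### 2.3 Power Sums.

The Binet–Minc identity [Min78], applied to the matrix $(x_i^{\lambda_c})_{c\le\ell,\,i\le v}$, states that
$$\Big(\prod_h w_h!\Big)\,m_\lambda=\sum_{\pi\in\Pi([\ell])}\ \prod_{B\in\pi}\mu(B)\,p_{\lambda(B)},\qquad p_j=\sum_ix_i^j.\tag{2.1}$$
The next lemma replaces the algebraic independence of the $p_j$.

**Lemma 2.2.** *Let $q$ be odd, $K\ge1$ and $n\ge qK$. Let $T$ be a function from $\mathbb Z/q$ to a polynomial ring over $\mathbb C$. There are $\xi_1,\dots,\xi_n$, each of the form*
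$$(\text{root of unity})\cdot\big(1+\varepsilon\cdot(\text{linear form in the values of }T)\big),$$
*such that, modulo $\varepsilon^{K+1}$ and for all $j\in\mathbb Z$,*
$$\sum_i\xi_i^j\equiv A(j)+\varepsilon jT(j),\qquad \prod_i\xi_i\equiv e^{\varepsilon T(0)}.$$
*Here $A(j)=n$ if $q\mid j$, and $A(j)=n-qK$ otherwise.*

*Proof.* Factor $\sum_{j\le K}u^j/j!=\prod_{i=1}^K(1+\gamma_iu)$ over $\mathbb C$. Taking logarithms shows that $\sum_i\gamma_i=1$ and that $\sum_i\gamma_i^j=0$ for $2\le j\le K$. By the binomial series,
$$\sum_i(1+\gamma_iu)^j\equiv K+ju\pmod{u^{K+1}}\qquad\text{for all }j\in\mathbb Z.$$
Let $\omega$ be a primitive $q$-th root of unity. By Fourier inversion, $T(j)=\sum_{h\in\mathbb Z/q}\theta_h\omega^{hj}$, where each $\theta_h$ is linear in the values of $T$. Take the $qK$ elements $\omega^h(1+\varepsilon\gamma_i\theta_h)$ together with $n-qK$ ones. Summing over $i$ and then over $h$ gives the first congruence. The second holds because $\prod_h\omega^h=1$ for odd $q$, and $\sum_h\theta_h=T(0)$. ∎

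### 2.4 Tools from Additive Combinatorics and Linear Algebra.

A set $S$ of integers is a *Sidon set* if the sums $a+b$ with $a\le b$ in $S$ are distinct.

**Theorem 2.3** (Komlós, Sulyok and Szemerédi [KSS75]). *There is an integer $c_0\ge1$ such that, for all $s$, every set of $c_0s^2$ integers contains a Sidon set of size $s$.*

The last tool is proved in Appendix A.

**Lemma 2.4.** *Let $\Phi:\mathbb C[z]\to\mathbb C$ be linear with $\Phi(1)\ne0$, and let $W\ge1$. There are $z_0,\rho_0,\dots,\rho_W\in\mathbb C$ such that*
$$f(z_0)=\sum_{i=0}^W\rho_i\,\Phi(z^if)\qquad\text{whenever }\deg f\le W.$$

## 3 Hardness of Blown-Up Monomer–Dimer Polynomials.

Let $S$ be a set of size $s$, and let $\mathbf w=(w_a)_{a\in S}$ be a vector of positive integers. Consider the complete graph whose vertices are divided into groups of sizes $w_a$. Give a vertex in group $a$ the weight $\alpha_a$. Give an edge between groups $a$ and $b$ the weight $\beta_{ab}=\beta_{ba}$, where $a=b$ is allowed.

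The polynomial $\operatorname{MD}^{(\mathbf w)}(\alpha,\beta)$ is the sum, over all matchings, of the product of the weights of the matching edges and the unmatched vertices.

**Lemma 3.1.** *If $s$ is even, then $\operatorname{PerfMatch}_s\preceq_{\|\mathbf w\|_1+1}\operatorname{MD}^{(\mathbf w)}$.*

This is a variant of the isolation argument in [BCDJ26, Section 3]. Weights on unmatched vertices take the place of their gadget blocks.

*Proof.* Let $H_w(\alpha)$ be the sum of $\alpha^{\#\text{unmatched vertices}}$ over the matchings of $K_w$. This is a rescaled Hermite polynomial of degree $w$. It satisfies
$$H_0=1,\qquad H_1=\alpha,\qquad H_{w+1}=\alpha H_w+wH_{w-1}.$$
A common root of two consecutive $H_w$ would therefore be a root of $H_0$. So we can choose constants $\alpha_a$ with $H_{w_a}(\alpha_a)=0$ and $H_{w_a-1}(\alpha_a)\ne0$.

Put $\beta_{aa}=1$, and put $\beta_{ab}=\eta X_{ab}$ for $a\ne b$. The coefficient of $\eta^{s/2}$ is a sum over matchings that consist of $s/2$ edges between different groups. If such a matching covers $k_a$ vertices of group $a$, its $X$-monomial is multiplied by $\prod_aH_{w_a-k_a}(\alpha_a)$. This factor vanishes if some $k_a$ is $0$. Since $\sum_ak_a=s$, only the matchings with all $k_a=1$ remain. Hence
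$$[\eta^{s/2}]\operatorname{MD}^{(\mathbf w)}=\Big(\prod_aw_aH_{w_a-1}(\alpha_a)\Big)\operatorname{PerfMatch}_s(X).$$
The constant is nonzero, and interpolation in $\eta$ completes the proof. ∎

## 4 Monomer–Dimer Polynomials to Monomial Symmetric Polynomials.

The key lemma is the following.

**Lemma 4.1.** *Let $s\ge2$ and $t\ge C_0s^{11}\log^3(2d)$, for a sufficiently large absolute constant $C_0$. For every $v\ge\ell$ there is $\mathbf w\in\mathbb Z_{>0}^s$ with $\|\mathbf w\|_1\le v$ and*
$$\operatorname{MD}^{(\mathbf w)}\preceq_{O(v^2d^4)}m_\lambda(x_1,\dots,x_v).$$

Fix $s$, $\lambda$ and $v$ as in the lemma, and put $k=c_0s^2$. A *window* is a set of $k$ values that are consecutive in the sorted list of distinct exponents. Its *mass* is the number of columns whose exponent lies in it.

**First step: choosing the reservoir.** We prepare two windows, because one of them may have to be discarded later.

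**Lemma 4.2.** *There are an odd prime $q$, integers $r$ and $W\ge1$, and disjoint windows $D,D'$ with Sidon subsets $S,S'$ of size $s$, such that:*

* *(a) both windows have mass at most $W$;*
* *(b) at least $2qW$ columns have exponent congruent to $r$ modulo $q$;*
* *(c) the integers in the list*
$$0,\qquad u-r\ \ (u\in D),\qquad a+b-2r\ \ (a\le b\text{ in }S)$$
*are pairwise incongruent modulo $q$, and the same holds for $(D',S')$.*

*Proof.* Let $J=16k^2\lceil\log(4d)\rceil$, let $Q$ be the $J$-th odd prime, and let $g=4Q^2$. By Chebyshev's bound, $Q=O(J\log J)$. Hence
$$(g+1)k=O\big(s^{10}\log^2(2d)\log^2J\big)=O\big(s^{11}\log^3(2d)\big).$$
For large $C_0$, we can therefore choose $g+1$ disjoint windows.

Let $D,D'$ be two of least mass among them, and let $W$ be the larger of their masses. This gives (a). Choose $S$ and $S'$ by Theorem 2.3. At least $g$ of the windows have mass at least $W$. In each of $g$ such windows, mark exactly $W$ columns. Then $gW$ columns are marked, and no exponent occurs on more than $W$ of them.

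Regard $r$ as an indeterminate. Each of the two lists in (c) has at most $2k$ entries. These entries are distinct polynomials in $r$, by the Sidon property. Thus (c) says that $q\nmid f(r)$ for each $f$ in a set of at most $4k^2$ nonzero integer polynomials of degree at most one. Each such $f$ satisfies $|f|\le4d$ on $[0,d]$.

Choose a marked column $c$, and choose $q$ among the first $J$ odd primes, uniformly and independently. For each $f$, the event $f(\lambda_c)=0$ has probability at most $1/g$. If $f(\lambda_c)\neq 0$, it has at most $\log(4d)$ prime divisors. Since $g\ge16k^2$,
$$\Pr\big[q\mid f(\lambda_c)\big]\le\frac1g+\frac{\log(4d)}J\le\frac1{8k^2}.$$
By the union bound, there is a $q$ for which at least $gW/2$ marked columns $c$ satisfy (c) with $r=\lambda_c$. Some residue class modulo $q$ contains the exponents of at least $gW/(2q)\ge2qW$ of these columns. Take one of these exponents as $r$. ∎

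The *reservoir* is $V=\{c:\lambda_c\equiv r\pmod q\}$. Let $U=\{c:\lambda_c\in D\}$. By (c), the sets $V$ and $U$ are disjoint. The next two steps apply equally to $D'$.

**Second step: deleting the other columns.**

**Lemma 4.3.** $P_{V\cup U}\preceq_{(v+1)^2(2d+1)}P_C$.

*Proof.* The columns outside $V\cup U$ split into a set $C_-$ with exponents below $\min D$ and a set $C_+$ with exponents above $\max D$. Write $R(x)$ for the row $(x^{\lambda_c})_{c\in C}$, and let $\omega$ be a primitive $q$-th root of unity. Let $F$ be the permanent of the $v\times v$ matrix with the following rows:

* $R(x_i)$ for $i\le|V\cup U|$;
* $|C_-|$ copies of $R(\omega\tau)-\omega^rR(\tau)$;
* $|C_+|$ copies of $R(\omega/\tau)-\omega^rR(1/\tau)$.

The permanent is multilinear and symmetric in its rows. So, for each fixed $\tau\ne0$, the polynomial $F$ is a linear combination of $(|C_-|+1)(|C_+|+1)$ projections of $P_C$.

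The entries of the added rows are $(\omega^{\lambda_c}-\omega^r)\tau^{\pm\lambda_c}$, which vanish exactly for $c\in V$. Expanding along these rows gives
$$F=|C_-|!\,|C_+|!\sum_{B_-,B_+}\tau^{\lambda(B_-)-\lambda(B_+)}\prod_{c\in B_-\cup B_+}(\omega^{\lambda_c}-\omega^r)\cdot P_{C\setminus(B_-\cup B_+)}.$$
The sum is over disjoint sets $B_-,B_+\subseteq C\setminus V$ with $|B_\pm|=|C_\pm|$.

Among the subsets of $C\setminus V$ of the given sizes, $C_-$ is the unique minimizer of $\lambda(B_-)$, and $C_+$ is the unique maximizer of $\lambda(B_+)$. So the lowest coefficient of $F$ in $\tau$ is a nonzero multiple of $P_{V\cup U}$. All exponents of $\tau$ lie in $[-d,d]$, and interpolation gives the claim. ∎

**Third step: summing over the reservoir.** We work in the algebra $\mathcal A=\mathbb C[y_c:c\in V\cup U]/(y_c^2)$ and write $y_B=\prod_{c\in B}y_c$. Define
$$G(x)=1+\sum_{c\in V}y_cx^{\lambda_c-r},\qquad Y=G(1),\qquad Z=r+\frac{G'(1)}{G(1)}.$$
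The element $G-1$ is nilpotent and lies in $\mathcal A[x^q,x^{-q}]$. Hence $\log G$ and all integer powers of $G$ lie in that ring too. For $f\in\mathbb C[z]$, put
$$\Phi(f)=[y_V]\;Y^{|V|}f(Z).$$
This functional does not depend on the window, and $\Phi(1)=|V|!\ne0$. We extend it linearly over all variables other than $z$.

Let $K=2W$ and $n=|V|+|U|$. By Lemma 4.2(b) we have $n\ge qK$, so Lemma 2.2 applies. For $B\subseteq U$, write $\nu(B)=\lambda(B)-|B|r$.

**Lemma 4.4.** *For any $T$, the elements $\xi=(\xi_1,\dots,\xi_n)$ of Lemma 2.2 satisfy*
$$P_{V\cup U}(\xi)\equiv\Phi\big(e^{\varepsilon T(0)z}\,\Gamma\big)\pmod{\varepsilon^{K+1}},$$
*where*
$$\Gamma=\sum_{\pi\in\Pi(U)}\ \prod_{B\in\pi}\mu(B)\Big(A(\nu(B))+\varepsilon\,T(\nu(B))\,\big(\lambda(B)-|B|z\big)\Big).$$

*Proof.* We compute modulo $\varepsilon^{K+1}$, where the $\xi_i$ are units. There are $n$ rows and $n$ columns, so
$$P_{V\cup U}(\xi)=[y_{V\cup U}]\prod_{i=1}^n\Big(\xi_i^r+\sum_{c\in V\cup U}y_c\xi_i^{\lambda_c}\Big).$$
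Indeed, a term that uses a summand $\xi_i^r$ has too few $y$-factors to contribute.

Since $y_c^2=0$, we have $\log(1+\sum_cy_cb_c)=\sum_{B\ne\emptyset}\mu(B)y_B\prod_{c\in B}b_c$ for any $b_c$. The $i$-th factor above therefore equals
$$\xi_i^r\,G(\xi_i)\,\exp\Big(\sum_{\emptyset\ne B\subseteq U}\mu(B)\,y_B\,\xi_i^{\nu(B)}G(\xi_i)^{-|B|}\Big).\tag{4.1}$$

The functions $A$ and $T$ have period $q$. So Lemma 2.2, applied to one monomial at a time, shows that for $F\in\mathcal A[x^q,x^{-q}]$ and $j\in\mathbb Z$,
$$\sum_i\xi_i^jF(\xi_i)=A(j)F(1)+\varepsilon T(j)\big(jF(1)+F'(1)\big).$$
For $F=\log G$ and $j=0$, the right side is $n\log Y+\varepsilon T(0)(Z-r)$. Together with $\prod_i\xi_i=e^{\varepsilon T(0)}$, this gives
$$\prod_i\xi_i^rG(\xi_i)=Y^ne^{\varepsilon T(0)Z}.$$
For $F=G^{-|B|}$ and $j=\nu(B)$, we have $F'(1)=-|B|Y^{-|B|}(Z-r)$. Hence
$$\sum_i\xi_i^{\nu(B)}G(\xi_i)^{-|B|}=Y^{-|B|}\Big(A(\nu(B))+\varepsilon T(\nu(B))\big(\lambda(B)-|B|Z\big)\Big).$$

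Now multiply (4.1) over all $i$. The coefficient of $y_U$ in the exponential is a sum over $\Pi(U)$, and it equals $Y^{-|U|}\,\Gamma|_{z=Z}$. Since $n-|U|=|V|$, taking the coefficient of $y_V$ proves the lemma. ∎

**Fourth step: extracting matchings.**

*Proof of Lemma 4.1.* Apply Lemma 2.4 to $\Phi$ and $W$, obtaining $z_0$ and $\rho_0,\dots,\rho_W$. The real intervals spanned by $D$ and $D'$ are disjoint, so $z_0$ lies outside one of them. After renaming, it lies outside the interval spanned by $D$.

For $a\in S$, let $w_a$ be the number of columns with exponent $a$. With new variables $\sigma$ and $\tau$, define
$$\begin{aligned}
T(0)&=\sigma,\\
T(u-r)&=\tau^5/(u-z_0)&&(u\in D\setminus S),\\
T(a-r)&=\tau^2\alpha_a/(a-z_0)&&(a\in S),\\
T(a+b-2r)&=-\tau^4\beta_{ab}/(a+b-2z_0)&&(a\le b\text{ in }S).
\end{aligned}$$
Set $T=0$ on all other residues. The listed residues are distinct by Lemma 4.2(c). The denominators are nonzero by the choice of $D$.

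Give a column of $U$ the *price* 2 if its exponent lies in $S$, and the price 5 otherwise. Prices of sets are sums, and $E$ denotes the price of $U$. Consider the factor of a block $B$ in $\Gamma$. Its degree in $\tau$ is always at most 5.

* If $B$ has price at least 6, this degree is smaller than the price.
* Otherwise, $B$ is a singleton or a pair of columns of price 2. Its factor is then a constant plus $\tau^{\operatorname{price}(B)}\,\varepsilon\, b_B(z)$, where $b_B$ has degree at most one in $z$ and does not involve $\sigma$, $\tau$ or $\varepsilon$.

In the second case, the definition of $T$ gives the following values. We have $b_B(z_0)=1$ for a singleton of price 5, and $b_B(z_0)=\alpha_a$ for a singleton with exponent $a\in S$. For a pair with exponents $a,b\in S$ we have $b_B(z_0)=\beta_{ab}$, since $\mu(B)=-1$.

The prices of the blocks of any $\pi$ add up to $E$. So only partitions into blocks of the second kind contribute to $[\tau^E]\Gamma$. As $|U|\le W$, we obtain
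$$[\tau^E]\,\Gamma=\sum_{j=0}^W\varepsilon^j\,\Gamma_j(z),\qquad \deg_z\Gamma_j\le W,\qquad\sum_{j=0}^W\Gamma_j(z_0)=\operatorname{MD}^{(\mathbf w)}(\alpha,\beta).$$
Here $\Gamma_j$ is the sum of $\prod_Bb_B(z)$ over such partitions with $j$ blocks. It does not involve $\sigma$.

Now use Lemma 4.4 with $T(0)=\sigma$. For $0\le i,j\le W$ we have $i+j\le K$, and so
$$[\varepsilon^{i+j}\sigma^i\tau^E]\,P_{V\cup U}(\xi)=\frac1{i!}\,\Phi(z^i\Gamma_j).$$
By Lemma 2.4,
$$\operatorname{MD}^{(\mathbf w)}=\sum_{i,j=0}^W i!\,\rho_i\;[\varepsilon^{i+j}\sigma^i\tau^E]\,P_{V\cup U}(\xi).$$

For fixed values of $\varepsilon,\sigma,\tau$, each $\xi_i$ is affine in $\alpha$ and $\beta$. The degrees of $P_{V\cup U}(\xi)$ in $\varepsilon,\sigma,\tau$ are at most $d$, $d$ and $5d$. Interpolation gives $\operatorname{MD}^{(\mathbf w)}\preceq_{O(d^3)}P_{V\cup U}$. Lemma 4.3 completes the proof. ∎

*Proof of Theorem 1.2.* Compose Lemmas 3.1 and 4.1. ∎

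*Proof of Theorem 1.1.* Up to a nonzero constant, $f_n$ is a permanent of polynomial order whose entries are powers of variables. Hence $(f_n)\in\mathsf{VNP}$.

For hardness, we only use that $\max_{j\le n}t_j\ge n^\epsilon$ for all large $n$. Given a large even $s$, there is $j\le\lceil s^{12/\epsilon}\rceil$ with $t_j\ge s^{12}$. The degree $d$ and the number of variables of $f_j$ are polynomial in $s$. Thus $t_j\ge C_0s^{11}\log^3(2d)$ for large $s$, and Theorem 1.2 gives $\operatorname{PerfMatch}_s\preceq_{\operatorname{poly}(s)}f_j$. ∎

The same reduction proves Corollary 1.3.

## 5 The Intermediate Regime.

*Proof of Corollary 1.4.* (1) Sufficiency was shown in the proof of Theorem 1.1. Conversely, suppose that $\operatorname{Per}_s$ has polynomial-size circuits with an oracle for $f_{j(s)}$, where $j(s)\le s^c$. Lemma 2.1 and (H) give $2^{s^\delta}\le s^{O(1+t_{j(s)})}$. So $t_{j(s)}\ge s^{\delta/2}$ for large $s$. Taking $s=\lfloor n^{1/c}\rfloor$ proves the claim.

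(2) Sufficiency is Lemma 2.1. Conversely, suppose that $L(f_n)\le2^{(\log n)^{O(1)}}$. Let $s_n$ be the largest even $s$ for which Theorem 1.2 applies to $f_n$, or $0$ if there is none. Then $L(\operatorname{Per}_{s_n/2})$ is quasi-polynomial in $n$, so (H) gives $s_n\le(\log n)^{O(1)}$. By maximality, $t_n<C_0(s_n+2)^{11}\log^3(2\deg f_n)$, which is polylogarithmic in $n$. ∎

For Theorem 1.5 we reduce from the colorful clique polynomial
$$\operatorname{Clique}_{k,N}=\sum_{u\in[N]^k}\ \prod_{i<j}X^{ij}_{u_i,u_j}.$$

**Lemma 5.1.** *For $k\ge3$ and $N\ge1$, there are a partition $\lambda$ with $3\binom k2$ distinct parts and a number $v$ such that $v,d\le(kN)^{O(1)}$ and $\operatorname{Clique}_{k,N}\preceq_{d+1}m_\lambda(x_1,\dots,x_v)$.*

The proof combines two known ideas. One is the standard consistency check by complementary counts in reductions from multicolored clique. The other is the neighborliness of the moment curve [Gal63].

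*Proof.* Create a *marker* of multiplicity 1 for each pair $i<j$ in $[k]$. Create a *link* $(i,j)$ of multiplicity $N$ for each ordered pair $i\ne j$. Number these $t=3\binom k2$ items by $h\in[t]$, and let $\ell$ be their total multiplicity. With $M=\ell t^{10}+1$, give item $h$ the value
$$\operatorname{val}(h)=\sum_{e=0}^{10}h^eM^e.$$
These values, with the stated multiplicities, are the parts of $\lambda$. Clearly $d\le(kN)^{O(1)}$.

The *type* of a set $B\subseteq[\ell]$ is the vector $(n_h)$ that counts its copies of each item. We claim that a type with at most five nonzero entries is the only type with its value of $\lambda(B)$. The base-$M$ digits of $\lambda(B)$ are the numbers $\sum_hn_hh^e$. So two types $(n_h)$ and $(n'_h)$ with the same value satisfy
$$\sum_hn_hQ(h)=\sum_hn'_hQ(h)\qquad\text{whenever }\deg Q\le10.$$
Suppose $(n_h)$ has at most five nonzero entries. The choice $Q(z)=\prod_{h:\,n_h>0}(z-h)^2$ shows that $(n'_h)$ is supported within the support of $(n_h)$. Lagrange interpolation on that support then gives $n'_h=n_h$ for all $h$.

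Let $\operatorname{next}_i$ be a cyclic permutation of $[k]\setminus\{i\}$. For $i<j$ and $a,b\in[N]$, define the *edge type* $(i,j,a,b)$ to consist of:

* the marker of the pair $i<j$;
* $a$ copies of link $(i,j)$ and $N-a$ copies of link $(i,\operatorname{next}_i(j))$;
* $b$ copies of link $(j,i)$ and $N-b$ copies of link $(j,\operatorname{next}_j(i))$.

These five items are distinct, since $k\ge3$.

Apply Lemma 2.2 with $q=2d+1$, $K=\ell$ and $v=qK$ variables. Then $p_e(\xi)\equiv\varepsilon eT(e)$ for $1\le e\le d$. If $B$ has edge type $(i,j,a,b)$ with counts $(n_h)$, put
$$T(\lambda(B))=X^{ij}_{a,b}\,\frac{\prod_hn_h!}{\mu(B)\,\lambda(B)}.$$
Set $T=0$ elsewhere. By the claim, $T$ is well defined, and only partitions into blocks of edge types survive in (2.1).

Such a partition has one block for each marker, say of type $(i,j,a_{ij},a_{ji})$. Link $(i,\operatorname{next}_i(j))$ is used $a_{i,\operatorname{next}_i(j)}+N-a_{ij}$ times. All these counts equal $N$ exactly when $a_{ij}=u_i$ for some $u\in[N]^k$. For a given $u$, the number of such partitions is $\prod_hw_h!$ divided by the product of the factors $\prod_hn_h!$ over the blocks. Therefore
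$$[\varepsilon^{\binom k2}]\,m_\lambda(\xi)=\operatorname{Clique}_{k,N}.$$
Interpolation in $\varepsilon$ finishes the proof. ∎

*Proof of Theorem 1.5.* The polynomial that sums over the $k$-subsets of $[N]$, weighted by their edge and vertex variables, is $\mathsf{VW}[1]$-complete [BE19]. It arises from $\operatorname{Clique}_{k,N}$ by substituting $0$ for $X^{ij}_{a,b}$ when $a\ge b$, and suitable monomials otherwise. So our assumption excludes circuits of size $f(k)N^{O(1)}$ for $\operatorname{Clique}_{k,N}$. The first assertion now follows from Lemma 5.1.

For the second, let $f_n$ be the polynomial of Lemma 5.1 if $n=(k+N)^2+k$ with $k\ge3$ and $3\binom k2\le g(n)$. Otherwise let $f_n=x_1$. The pair $(k,N)$ is determined by $n$, so this defines a $p$-family.

Suppose it lies in $\mathsf{VP}$. Then $\operatorname{Clique}_{k,N}$ has circuits of size $(kN)^{O(1)}$ whenever $g(N)\ge3\binom k2$. In the remaining cases, $N$ is bounded by a computable function of $k$, and so is the size of the trivial circuit. This is a contradiction. ∎

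## 6 Conclusion and Open Problems.

Polynomially many distinct parts make $m_\lambda$ complete for $\mathsf{VNP}$ in any number of variables. Under (H), this growth is also necessary, in the sense of Corollary 1.4. Three questions remain.

**Few distinct parts.** Theorem 1.5 uses specially chosen exponents. Does hardness hold for all exponents once the multiplicities are large? A test case is the partition in which each of $1,\dots,t$ occurs $N$ times, with parameter $t$.

**Positive characteristic.** Theorem 1.1 cannot extend to characteristic 2 unless $\mathsf{VP}=\mathsf{VNP}$ there, since the Vandermonde permanent becomes a determinant. Our proof divides by large factorials, so it leaves odd characteristic open.

**Tighter reductions.** Can the exponent 11 in Theorem 1.2 be lowered to 2? Is the Vandermonde permanent complete under a single affine projection?

## A Omitted Proofs.

*Proof of Lemma 2.1.* Let $u_1,\dots,u_t$ be the distinct parts. Then $m_\lambda$ is the coefficient of $\prod_hy_h^{w_h}$ in $\prod_{i=1}^v\big(1+\sum_hy_hx_i^{u_h}\big)$. The powers of the $x_i$ cost $O(vd)$ gates. Multiply the factors one at a time, keeping only the $\prod_h(w_h+1)$ coefficients of the divisors of the target monomial. Updating one coefficient costs $O(t)$ gates, and $t\le d$. ∎

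*Proof of Lemma 2.4.* Let $R$ be the space of polynomials $f$ with $\deg f\le W$ and $\Phi(z^if)=0$ for all $0\le i\le W$. We claim that the elements of $R$ have a common zero.

Suppose not. Then $R$ contains some $f_1\ne0$. For each of the finitely many zeros of $f_1$, the elements of $R$ vanishing there form a proper subspace. A complex vector space is not a finite union of proper subspaces. So some $f_2\in R$ is coprime to $f_1$. By Bézout's identity, $1=b_1f_1+b_2f_2$ with $\deg b_1,\deg b_2\le W$. This gives $\Phi(1)=0$, a contradiction.

Let $z_0$ be a common zero. On polynomials of degree at most $W$, evaluation at $z_0$ vanishes on the intersection of the kernels of the functionals $f\mapsto\Phi(z^if)$, for $0\le i\le W$. It is therefore a linear combination of them. ∎
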